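\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmmain}{Theorem}

\theoremstyle{definition}
\newtheorem*{strategy}{Strategy}

\newcommand{\Ts}{T^{\star}}

\begin{document}
\title[Finding a spy]{Finding a spy: a short proof of Wildon's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Among $n$ people, at least $k$ are truthful knights and the others are
spies, where $n/2<k<n$. Wildon determined how many questions it takes to
find a spy when spies always lie, both with and without a promise that a
spy is present. We give a short, self-contained proof of his theorem. It
uses one pigeonhole argument and two simple questioning strategies, and
needs nothing from the theory of the majority game. We also give a brief
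proof of his companion theorem on spies who may answer as they please.
\end{abstract}

\section{Introduction}

A room holds Persons $1,\ldots,n$, some of them \emph{knights} and the rest
\emph{spies}. A \emph{question} asks one person whether another is a spy,
and may depend on all previous answers. The person asked \emph{accuses} the
other if he says yes, and \emph{supports} him if he says no. Knights tell
the truth. We are told that there are at least $k$ knights, where
$n/2<k<n$. Throughout we put $s=n-k$, so there are at most $s$ spies,
$s\ge1$ and $n\ge 2s+1$.

Suppose first that spies always lie. Following Wildon \cite{Wildon}, we write
\begin{itemize}
\item $T_L(n,k)$ for the least number of questions that guarantees either
naming a spy or correctly declaring that there is none;
\item $\Ts_L(n,k)$ for the least number that guarantees naming a spy, given
the promise that there is one.
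\end{itemize}
The purpose of this paper is to give a simple proof of the first main
theorem of~\cite{Wildon}.

\begin{thmmain}[Wildon]\label{thm:liars}
Write $n=q(s+1)+r$ with $0\le r\le s$. Then
\[
T_L(n,k)=\begin{cases} n-q+1&\text{if $r=0$,}\\ n-q&\text{if $r\ge1$,}\end{cases}
\qquad
\Ts_L(n,k)=\begin{cases} n-q&\text{if $r\le1$,}\\ n-q-1&\text{if $r\ge2$,}\end{cases}
\]
except that $\Ts_L(5,3)=4$.
\end{thmmain}

We work with an equivalent form of these formulae. With $s$ fixed, define
\[ f(x)=x-\Bigl\lfloor\frac{x-1}{s+1}\Bigr\rfloor . \]
The theorem then says that
\[ T_L(n,k)=f(n)\qquad\text{and}\qquad \Ts_L(n,k)=f(n-1), \]
apart from the one exception. So the promise is worth exactly as much as
removing one person from the room.

When spies may answer as they please, the corresponding numbers are denoted
by $T_S(n,k)$ and $\Ts_S(n,k)$. We also prove the companion result from
\cite{Wildon}.

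\begin{thmmain}[Wildon]\label{thm:spies}
For all $n$ and $k$ as above, $T_S(n,k)=n$ and $\Ts_S(n,k)=n-1$.
\end{thmmain}

The only earlier proof of Theorem~\ref{thm:liars} that we know is the one
in \cite[\S3]{Wildon}. Its upper bounds depend on finding a knight quickly,
which is the majority game of Saks and Werman \cite{SaksWerman}. For
$n\ge2s+2$ it uses a strategy in four phases. This calls on Aigner's
strategy for finding a knight \cite[Theorem~6]{Aigner} and on a further
`Switching Knight Hunt', both organized around binary expansions. For
$n=2s+1$ the proof splits according to whether $s$ is a power of two. The
nine-person room is settled by a table of moves, and larger powers of two
are reduced to that table. Wildon uses these strategies again to solve
several searching problems simultaneously \cite[Theorem~4]{Wildon}, a
separate result that we do not reprove.

Two observations make all of this unnecessary for Theorem~\ref{thm:liars}.
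First, $f(n)\ge2s$, so after an early accusation we can afford to compare
$2s+1$ people with one another and take the majority. This gives the upper
bound for $T_L$, and setting one person aside gives the bound for $\Ts_L$
when $n\ge2s+2$. Second, when $n=2s+1$, one strategy works for every
$s\ge3$. It examines two groups of $s-1$ people and then needs only three
more questions.

Several ingredients come from earlier work. Blocks of $s+1$ people appear
in Wildon's strategy, and in work on finding every identity; see
\cite[Theorem~4]{Aigner} and \cite[Lemma~3]{Angles}. For $s=4$ our two
groups are those formed in the opening of Wildon's table
\cite[Figure~2]{Wildon}, whose main line ends in a position of the kind in
Lemma~\ref{lemma:roll}(iii) below. For the lower bounds we use his
adversary, but replace his case analysis of the last question by the
pigeonhole principle. The strategy for Theorem~\ref{thm:spies} is built on
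a known variant of the Boyer--Moore voting algorithm \cite{BoyerMoore},
described for instance by Chen \cite[\S6.3]{Chen}. No result from these
papers is assumed.

As in \cite{Wildon}, we think of the questions as asked by an
\emph{Interrogator} and the answers as chosen by a \emph{Spy Master}. The
\emph{question graph} has the people as its vertices and an edge for each
question asked. After $j$ questions it has at least $n-j$ components.

\subsection*{Outline}
In \S\ref{sec:roll} we describe the basic step of our strategies for lying
spies. Theorem~\ref{thm:liars} is proved in \S\ref{sec:liars} and
Theorem~\ref{thm:spies} in \S\ref{sec:spies}. We close in
\S\ref{sec:further} with two remarks and a problem.

\section{Roll Call}\label{sec:roll}

In this section and the next, spies always lie. Thus one person supports
another exactly when both are knights or both are spies.

\begin{strategy}[\bf Roll Call]
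Given a non-empty set $X$ of people, fix one member and ask him about each
of the others.
\end{strategy}

A roll call takes $|X|-1$ questions, and can be extended later at the cost
of one question for each new member. It splits $X$ into two \emph{sides}:
the fixed member together with those he supports, and those he accuses.
One side consists of knights and the other of spies. We call $X$
\emph{pure} if one side is empty, and \emph{mixed} otherwise.

\begin{lemma}\label{lemma:roll}
Suppose that roll calls have been held in the sets mentioned below.
\begin{itemize}
\item[(i)] A side with more than $s$ members consists of knights.
\item[(ii)] If a knight is known and some set is mixed, then one more
question suffices to find a spy.
\item[(iii)] If $n$ is odd and the room is partitioned into two mixed sets,
then a spy can be named with no further questions.
\end{itemize}
\end{lemma}

\begin{proof}
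Part (i) holds because there are at most $s$ spies. For (ii), ask the
knight about a member of the mixed set; this shows which side holds the
spies. For (iii), consider in each set the difference between the sizes of
the larger and the smaller side. The two differences have odd sum, so they
are unequal. In the set with the greater difference the larger side
consists of knights, since otherwise spies would outnumber knights in the
room. Its smaller side is non-empty and consists of spies.
\end{proof}

\section{Proof of Theorem~\ref{thm:liars}}\label{sec:liars}

\subsection{\sc Lower bounds}\label{subsec:lower}
Call a set of people \emph{possible} if, given the rules of the game and
the answers so far, it could be the set of all spies. No final claim is
correct for two distinct disjoint sets, so the Interrogator cannot stop
while two such sets are possible.

\begin{lemma}\label{lemma:three}
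If three distinct, pairwise disjoint sets are possible, then the Spy Master
can force two more questions.
\end{lemma}

\begin{proof}
The Interrogator must ask another question. Each of the three sets
determines an answer to it, and two of them determine the same answer. The
Spy Master gives that answer, and both sets remain possible.
\end{proof}

\begin{lemma}\label{lemma:lower}
We have $T_L(n,k)\ge f(n)$ and $\Ts_L(n,k)\ge f(n-1)$.
\end{lemma}

\begin{proof}
Put $\delta=1$ for the first inequality and $\delta=2$ for the second. Let
$m=\lfloor(n-\delta)/(s+1)\rfloor$. The required bound is
$N=n+1-\delta-m$, which is at least $2$.

The Spy Master supports in his first $N-2$ answers. Up to and including
that point, the question graph has at least $m+\delta+1$ components. At
least $\delta+1$ of them have size at most $s$. For otherwise there would
be $m+1$ components of size at least $s+1$ and $\delta$ further components,
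giving $n\ge(m+1)(s+1)+\delta$, contrary to the definition of $m$.

As there has been no accusation, each component of size at most $s$ is
possible. When $\delta=1$ the empty set is possible too. In both games
Lemma~\ref{lemma:three} applies after question $N-2$, so $N$ questions are
needed.
\end{proof}

\begin{lemma}\label{lemma:five}
We have $\Ts_L(5,3)\ge4$.
\end{lemma}

\begin{proof}
Here $s=2$. The Spy Master supports on the first question, creating the
component $\{1,2\}$, say. If the second question does not join this
component to another, he supports again. There are then at least three
components, each of size at most $2$, and Lemma~\ref{lemma:three} applies.

Otherwise the second question joins $\{1,2\}$ to $\{3\}$, say, and he
accuses. If the third question joins $\{1,2,3\}$ to another person, say
Person~$4$, then the possible sets $\{1,2\}$ and $\{3,4\}$ determine the
same answer. For any other third question, the possible sets $\{1,2\}$ and
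$\{3\}$ do so. In either case he can keep two disjoint sets possible after
three questions.
\end{proof}

\subsection{\sc Upper bounds from blocks}\label{subsec:blocks}
In the next two strategies, the justification for each step is given in
square brackets.

\begin{strategy}[\bf Block Hunt]
Write $n=m(s+1)+t$ with $1\le t\le s+1$. Divide the room into $m$
\emph{blocks} of size $s+1$ and $t$ \emph{spare} people. [Since
$n\ge2s+1$, we have $m\ge1$.]

\medskip
\noindent\emph{Phase 1.} Hold a roll call in the first block. If the block
is pure, go to Phase~2. If it is mixed, extend the roll call to $2s+1$
people and name a member of the smaller side as a spy. [Both sides are
non-empty, and the larger consists of knights by
Lemma~\ref{lemma:roll}(i).]

\medskip
\noindent\emph{Phase 2.} [Every pure block, and in particular the first,
consists of knights.] Hold a roll call in each remaining block. If some
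block is mixed, find a spy with one more question, by
Lemma~\ref{lemma:roll}(ii). If all are pure, ask a knight about each spare
person. [Every identity is now known.]
\end{strategy}

\begin{lemma}\label{lemma:blocks}
We have $T_L(n,k)\le f(n)$. If $n\ge2s+2$ then $\Ts_L(n,k)\le f(n-1)$.
\end{lemma}

\begin{proof}
Note that $f(n)=n-m=ms+t$. A Block Hunt that reaches Phase~2 uses $ms$
questions on roll calls and at most $t$ others. One that ends in Phase~1
uses $2s$ questions, and $2s\le ms+t$ because either $m\ge2$, or $m=1$ and
$t\ge s$. This proves the first bound.

For the second, set one person aside. The other $n-1\ge2s+1$ people include
at most $s$ spies, so a Block Hunt among them takes at most $f(n-1)$
questions. If it shows that they are all knights, the person set aside is
the promised spy.
\end{proof}

\subsection{\sc Upper bound when $n=2s+1$}\label{subsec:tight}
It remains to bound $\Ts_L(2s+1,s+1)$ from above. Since $\Ts_L\le T_L$,
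Lemma~\ref{lemma:blocks} shows that $f(2s+1)=2s$ questions suffice. This
matches Lemma~\ref{lemma:lower} when $s=1$, as then $f(2)=2$, and it
matches Lemma~\ref{lemma:five} when $s=2$. For $s\ge3$ the target is
$f(2s)=2s-1$.

\begin{strategy}[\bf Two Group Hunt]
Suppose that $n=2s+1$, that $s\ge3$ and that a spy is present. Divide the
room into groups $A$ and $B$ of size $s-1$ and three spare people $x$, $y$
and $z$. Hold roll calls in $A$ and in $B$.

\medskip
\noindent\emph{Case 1: at least one group, say $B$, is mixed.} Extend the
roll call in $A$ to~$x$.
\begin{itemize}
\item[(a)] If $A\cup\{x\}$ is pure, find a spy in $B$ with one more
question, by Lemma~\ref{lemma:roll}(ii). [The $s$ members of $A\cup\{x\}$
are knights, because $B$ already contains a spy.]
\item[(b)] If $A\cup\{x\}$ is mixed, extend the roll call to $y$ and $z$.
[The room is now partitioned into two mixed sets, so a spy is known by
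Lemma~\ref{lemma:roll}(iii).]
\end{itemize}

\medskip
\noindent\emph{Case 2: both groups are pure.} Ask a member of $A$ about a
member of $B$.
\begin{itemize}
\item[(a)] If he supports, ask him about $x$ and about $y$. [All $2s-2$
members of $A\cup B$ have the same identity, and $2s-2>s$, so they are
knights. If $x$ and $y$ also prove to be knights, then $z$ is the promised
spy.]
\item[(b)] If he accuses, ask $x$ about $y$. [One of $A$ and $B$ consists
of $s-1$ spies, so at most one of $x$, $y$, $z$ is a spy. Hence $x$ is a
knight if he supports $y$, and $z$ is a knight if $x$ accuses $y$.] Ask
this knight about a member of $A$, to learn which group consists of spies.
\end{itemize}
\end{strategy}

The two opening roll calls take $2(s-2)$ questions, and each of the four
continuations finds a spy with at most three more. Hence
$\Ts_L(2s+1,s+1)\le2s-1$ for $s\ge3$, and Theorem~\ref{thm:liars} is
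proved. \qed

\section{Proof of Theorem~\ref{thm:spies}}\label{sec:spies}

Now let spies answer as they please. The lower bounds are proved as in
\cite[\S6]{Wildon}. The Spy Master always supports, so anyone who has not
been asked about could be the only spy. After $n-2$ questions there are at
least two such people, which gives $\Ts_S(n,k)\ge n-1$. After $n-1$
questions there is at least one, and it is also possible that there is no
spy. This gives $T_S(n,k)\ge n$.

For the upper bounds we use the following strategy.

\begin{strategy}[\bf Chain Hunt]
Start with an empty list, called the \emph{chain}, and take Persons
$1,\ldots,n-1$ in turn. If the chain is empty, put the newcomer in it.
Otherwise ask the last member of the chain about the newcomer. If he
supports, append the newcomer. If he accuses, remove him from the chain and
discard him and the newcomer as a pair.
\end{strategy}

This takes at most $n-2$ questions. Each member of the chain has supported
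the next, so everyone after a knight in the chain is a knight. Each
discarded pair contains a spy, so the number $d$ of such pairs is at most
$s$. If $d=s$ then Person~$n$ is a knight. If $d<s$ then the chain has
$n-1-2d\ge2(s-d)$ members, of whom at most $s-d$ are spies, so its last
member is a knight. In either case a knight is known.

If $d\ge1$, ask this knight about the accuser in a discarded pair. Either
the accuser is a spy, or he is a knight and the person he accused is a spy.
If $d=0$, ask the knight, who is Person $n-1$, about Person~$1$. Either
Person~$1$ is a spy, or Persons $1,\ldots,n-1$ are all knights.

So after at most $n-1$ questions, either a spy has been found or only
Person~$n$ can be one. With the promise this finishes the search, and
without it one more question does. \qed

\section{Further remarks and a problem}\label{sec:further}

\subsection{The exceptional room}
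The Two Group Hunt also makes sense when $s=2$. The only step that fails is
the inequality $2s-2>s$ in Case~2(a). This accounts for the single
exception in Theorem~\ref{thm:liars}.

\subsection{Stronger promises}
Suppose that spies always lie and that at least $j$ spies are promised,
where $1\le j\le s$. If $n-j\ge2s+1$, then $f(n-j)$ questions suffice to
find a spy: set $j$ people aside and perform a Block Hunt on the rest. For
$j=1$ this is optimal, by Theorem~\ref{thm:liars}.

\begin{problem}
For $2\le j\le s$, how many questions are needed to find a spy when the
number of spies is known to lie between $j$ and $s$?
\end{problem}

\end{document}
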